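\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\upshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
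\newcommand{\W}{\mathscr{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qcc}{\mathrm{qcc}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\Dbc}{\mathscr{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Xa}{X^{\mathrm{a}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PrV}{\mathrm{Pr}_{\mathscr{V}}}
\newcommand{\ptensor}{\otimes^{\mathrm{Pr}}_{\mathscr{V}}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\Funl}{\mathrm{Fun}^{\mathrm{L}}}
\DeclareMathOperator{\gr}{gr_\hbar}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
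\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\title{Integral representation theorems for DQ-modules\\ over the field of Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the integral representation theorem of Gepner and Petit to DQ-modules with the deformation parameter inverted. On arbitrary smooth varieties, kernels correspond to the exact functors between isogeny categories of qcc modules that are linear over Banach coefficients. For coherent modules on a proper variety and $\CC((\hbar))$-linear functors, we give necessary and sufficient conditions for the representation theorem to hold. In particular, uniqueness of kernels implies their existence. On a projective variety $X$, the theorem holds for every DQ-algebroid if and only if $H^2(X,\sO_X)=0$. It fails for every nontrivial Moyal quantization of an abelian variety, and on K3 surfaces it can fail for equivalences.
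\end{abstract}

\tableofcontents

\section{Introduction}

A sheaf on a product $Y\times X$ defines a functor from sheaves on $X$ to sheaves on $Y$: one pulls back, tensors with the given sheaf, and pushes forward. An integral representation theorem says that every functor of a prescribed kind comes from a unique such kernel. Orlov \cite{Or} proved a theorem of this type for fully faithful functors between derived categories of smooth projective varieties. To\"en \cite{To} and Ben-Zvi, Francis and Nadler \cite{BFN} showed that, for enhanced categories of quasi-coherent sheaves, it holds for all linear functors that preserve colimits.

Let $X$ and $Y$ be smooth complex varieties with DQ-algebroids $\A_X$ and $\A_Y$, in the sense of Kashiwara and Schapira \cite{KS}. Put $R=\CC[[\hbar]]$ and $\kk=\CC((\hbar))$, and let $\V$ be the $\infty$-category of cohomologically complete complexes of $R$-modules. The main theorem of Gepner and Petit \cite[Theorem 4.19]{GP} is an equivalence
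\begin{equation}\label{eq:GP}
\D_\qcc(\A_{Y\times\Xa})\simeq\Funl_\V(\D_\qcc(\A_X),\D_\qcc(\A_Y))
\end{equation}
between kernels and colimit preserving linear functors. The Poisson geometry of $X$, however, is seen by the modules over $\A_X^\loc=\kk\otimes_R\A_X$. Gepner and Petit leave this case open and point to ind-coherent modules as a likely tool. It cannot be reached by extending scalars in \eqref{eq:GP}. The compact qcc modules are $\hbar$-torsion, so the presentable base change of $\D_\qcc(\A_X)$ to $\kk$ is zero.

In this paper we treat the case where $\hbar$ is inverted. We first strengthen \eqref{eq:GP}. We show that preservation of colimits is automatic, and that the equivalence survives every change of coefficients $\V\to\W$ among idempotent complete stable $\infty$-categories, presentable or not. One such change of coefficients, written $(-)^\loc$, inverts $\hbar$ on morphisms. The category $\V^\loc$ contains the Banach spaces over $\kk$, and $\D_\qcc(\A_X)^\loc$ contains $\Dbc(\A_X^\loc)$ as a full subcategory. For all smooth $X$ and $Y$ we obtain (Theorem \ref{thm:main})
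\begin{equation}\label{eq:introbanach}
\D_\qcc(\A_{Y\times\Xa})^\loc\simeq\Fun_{\V^\loc}\bigl(\D_\qcc(\A_X)^\loc,\D_\qcc(\A_Y)^\loc\bigr),
\end{equation}
where the right-hand side consists of all exact $\V^\loc$-linear functors. When $X$ is proper, the coherent kernels correspond to the functors with a linear right adjoint (Theorem \ref{thm:adjoint}).

For proper $X$ one would like to dispense with Banach coefficients, and to have an equivalence
\begin{equation}\label{eq:introcoh}
\Dbc(\A^\loc_{Y\times\Xa})\longrightarrow\Fun_\kk\bigl(\Dbc(\A_X^\loc),\Dbc(\A_Y^\loc)\bigr).
\end{equation}
This is false in general, and we determine when it is true (Theorem \ref{thm:coherent}). The functor \eqref{eq:introcoh} is an equivalence for all $Y$ if and only if the category $\Dbc(\A_X)$, in which $\hbar$ is not inverted, has a strong generator. Equivalent conditions are that $\Dbc(\A^\loc_X)$ is nonzero and smooth, or merely that \eqref{eq:introcoh} is injective on isomorphism classes for $Y=X$. The ind-coherent version holds in exactly the same cases.

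For a projective variety $X$, we then show that these conditions hold for every DQ-algebroid on $X$ if and only if $H^2(X,\sO_X)=0$ (Theorem \ref{thm:H2}). So \eqref{eq:introcoh} is an equivalence for all quantizations of Fano varieties, for instance. In contrast, both existence and uniqueness of kernels fail for every nontrivial Moyal quantization of an abelian variety (Proposition \ref{prop:moyal}). Every projective K3 surface carries a DQ-algebroid for which some autoequivalence has no coherent kernel, and another one for which $\Dbc(\A_X^\loc)=0$ (Proposition \ref{prop:K3}). The last example explains why \eqref{eq:introbanach} involves modules that are not built from coherent ones.

Our proofs take \eqref{eq:GP} and Petit's results on qcc modules \cite{P1,P2} as input. The other closely related work is commutative. Huybrechts, Macr\`i and Stellari \cite{HMS} studied the general fibre of a formal deformation and the transforms defined there by given kernels. To\"en and Vaqui\'e \cite{TV} proved that a compact complex manifold is algebraizable if and only if its category of perfect complexes is smooth and proper. Montagnani proved the rigid analytic analogue, as well as a K\"unneth formula for nuclear modules on rigid varieties (see \cite{Mo} and the references there). Our two representation theorems are noncommutative counterparts of these results, in a setting where there may be no points, no structure sheaf and no tensor product of modules. Two implications of Theorem \ref{thm:coherent} follow the pattern of the generation criteria for Fukaya categories of Abouzaid \cite{Ab}, Perutz and Sheridan \cite{PS}, and Ganatra \cite{Ga}. Our counterexamples are in the spirit of the non-saturated analytic surfaces of Bondal and Van den Bergh \cite{BV}, and the Moyal example rests on the duality of Ben-Bassat, Block and Pantev \cite{BBP}.

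Here is the plan. Section \ref{sec:cat} compares two tensor products of linear $\infty$-categories and describes the inversion of $\hbar$. Section \ref{sec:DQ} recalls what we need about DQ-modules and proves a coherence criterion. Section \ref{sec:FM} establishes \eqref{eq:introbanach}, and Section \ref{sec:coh} treats \eqref{eq:introcoh}. Section \ref{sec:proj} contains the applications to projective varieties.

\section{Linear \texorpdfstring{$\infty$}{infinity}-categories and inversion of \texorpdfstring{$\hbar$}{h}}\label{sec:cat}

\subsection{Two tensor products}

Let $\St$ be the $\infty$-category of idempotent complete stable $\infty$-categories and exact functors. We form it in a universe large enough for presentable $\infty$-categories to be among its objects. It is closed symmetric monoidal, and its tensor product is universal for functors exact in each variable \cite[\S3.1]{BGT}. For a commutative algebra $\W$ in $\St$, we write $\otimes_\W$ and $\Fun_\W$ for the tensor product and the internal hom of $\Mod_\W(\St)$. Thus $\Fun_\W$ consists of the exact $\W$-linear functors, with no condition on infinite colimits. When $\W$ is $\Perf(R)$ or $\Perf(\kk)$, we use the subscript $R$ or $\kk$. Mapping complexes are denoted $\RHom$, and $M/\hbar^n$ is the cofibre of $\hbar^n\colon M\to M$. Equalities of morphisms are meant in the homotopy category.

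Let $\V=\D_{\mathrm{cc}}(R)$, with its completed tensor product $\ctensor$. It is compactly generated by $R/\hbar$. Let $\PrV$ be the $\infty$-category of presentable stable $\V$-modules and colimit preserving linear functors, with tensor product $\ptensor$ and internal hom $\Funl_\V$.

We say that a linear functor has a \emph{linear right adjoint} if it has a right adjoint whose lax linear structure is strict. For a morphism of $\PrV$ this holds as soon as the right adjoint preserves colimits, because the shifts of $R$ generate $\V$ under colimits. Adjunctions \emph{in} $\PrV$ are those of this kind. A morphism with compactly generated source has a right adjoint in $\PrV$ if and only if it preserves compact objects.

A functor that preserves colimits in each variable is exact in each variable. The forgetful functor $\PrV\to\Mod_\V(\St)$ is therefore lax symmetric monoidal. It preserves the unit, and it comes with comparison functors
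\[
c\colon\N\otimes_\V\M\longrightarrow\N\ptensor\M .
\]

\begin{definition}
An object $\N$ of $\PrV$ is \emph{tame} if $c$ is an equivalence for every $\M\in\PrV$.
\end{definition}

The unit $\V$ is tame.

\begin{lemma}\label{lem:tame}
Let $f_a\colon\N_a\to\N$ be a family of morphisms of $\PrV$ with tame sources. Assume that they all have right adjoints in $\PrV$, or that they all have left adjoints in $\PrV$. Assume also that $\id_\N$ lies in the thick subcategory of $\Funl_\V(\N,\N)$ generated by the functors that factor through some $f_a$. Then $\N$ is tame.
\end{lemma}

\begin{proof}
Fix $\M$ and put $E_1=(-)\otimes_\V\M$ and $E_2=(-)\ptensor\M$. Apply the lax monoidal structure to the evaluation $\Funl_\V(\N',\N'')\ptensor\N'\to\N''$. This shows that $F\mapsto E_i(F)$ is an exact functor of $F$, and that $c\circ E_1(F)\simeq E_2(F)\circ c$ naturally in $F$ and compatibly with composition. In particular each $E_i$ carries adjunctions in $\PrV$ to adjunctions, and $c$ commutes with their units and counits. By the last assumption, the images of the $E_i(f_a)$ generate $E_i(\N)$ as a thick subcategory, for $i=1,2$.

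Suppose that $f_a$ has a right adjoint $g_a$. For $x\in E_1(\N_a)$ and $y\in E_1(\N)$, the map induced by $c$ on mapping spectra is the composite
\[
\Map(f_ax,y)\simeq\Map(x,g_ay)\simeq\Map(cx,g_acy)\simeq\Map(cf_ax,cy),
\]
where the middle equivalence holds because $\N_a$ is tame. The objects $f_ax$ generate, so $c$ is fully faithful. In the case of left adjoints the same argument applies to the second variable. The image of $c$ is then a thick subcategory containing the images of the $E_2(f_a)$, so it is all of $E_2(\N)$.
\end{proof}

\subsection{Inverting \texorpdfstring{$\hbar$}{h}}

For an $R$-linear object $\T$ of $\St$, its \emph{isogeny category} is
\[
\T^\loc=\Perf(\kk)\otimes_R\T .
\]
The canonical functor $M\mapsto M^\loc$ satisfies $\RHom(M^\loc,N^\loc)\simeq\kk\otimes_R\RHom(M,N)$. Every morphism $M^\loc\to N^\loc$ comes from $\T$ after multiplication by a power of $\hbar$. Hence the objects $M^\loc$ form a stable subcategory, and every object of $\T^\loc$ is a retract of one of them. The functor $\T\mapsto\T^\loc$ is symmetric monoidal and preserves full faithfulness. If $\T$ is a $\V$-module, then $\T^\loc\simeq\V^\loc\otimes_\V\T$.

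\begin{remark}
The unit ball of a Banach space over $\kk$ is a complete torsion-free $R$-module. A linear map is bounded exactly when a multiple of it by a power of $\hbar$ preserves unit balls. So Banach spaces, with their completed tensor product, form a full monoidal subcategory of $\V^\loc$. This is why we speak of Banach coefficients.
\end{remark}

\section{DQ-modules and their localizations}\label{sec:DQ}

\subsection{The \texorpdfstring{$\infty$}{infinity}-category of qcc modules}

A \emph{variety} is a connected, smooth, separated $\CC$-scheme of finite type, with its Zariski topology. Every variety $X$ comes with a DQ-algebroid $\A_X$, that is, an $R$-algebroid stack locally given by a star product on $\sO_X[[\hbar]]$. We write $\Xa$ for $X$ with the opposite algebroid, and products carry the external product algebroid. We fix an equivalence between $\A_X/\hbar\A_X$ and $\sO_X$ (see \cite[\S2.7]{KS}). It gives the functor $\gr\colon\D(\A_X)\to\D(\sO_X)$ of reduction modulo $\hbar$ and its right adjoint $\iota$.

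A complex $M$ is \emph{qcc} if it is cohomologically complete and $\gr M$ has quasi-coherent cohomology. We abbreviate
\[
\Q_X=\D_\qcc(\A_X),\qquad\sC_X=\Dbc(\A_X)\subset\Q_X,
\]
and call the objects of $\sC_X$ \emph{coherent}. The category $\Q_X$ belongs to $\PrV$, and $\Q_{\mathrm{pt}}=\V$. We write $\boxtimes$ for the completed external product and $\A_\Delta\in\sC_{X\times\Xa}$ for the diagonal. We use the following results of Kashiwara--Schapira \cite[\S\S1.4--1.6]{KS} and Petit \cite{P1}, \cite[Proposition 3.11]{P2}; see also \cite[\S3]{GP}.

\begin{theorem}\label{thm:recall}
\begin{enumerate}
\item The functor $\gr\colon\Q_X\to\D_\qcoh(\sO_X)$ is conservative and preserves colimits. It commutes with direct images, $\RHom$ and completed tensor products. Cohomological completeness is a local property and is preserved by direct images.
\item An object $M\in\Q_X$ is coherent if and only if $\gr M\in\Dbc(\sO_X)$. Coherent objects are locally perfect, so the $\A_X$-linear dual $M\mapsto M^\vee$ is an equivalence $\sC_X^\op\simeq\sC_{\Xa}$.
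\item The category $\Q_X$ has a compact generator, and $\gr$ sends it to a compact generator. The compact objects of $\Q_X$ are the coherent objects $M$ with $\kk\otimes_RM\simeq0$.
\end{enumerate}
\end{theorem}

It follows that $M$ is coherent if and only if $M/\hbar$ is compact. It also follows that, for proper $X$, the complex $\RHom(M,N)$ is perfect over $R$ for all $M,N\in\sC_X$.

\begin{theorem}[{\cite[4.12, 4.15, 4.16 and 4.19]{GP}}]\label{thm:GP}
The external product is an equivalence $\Q_X\ptensor\Q_Y\simeq\Q_{X\times Y}$, and it sends a pair of compact generators to a compact generator. The object $\Q_X$ of $\PrV$ is dualizable with dual $\Q_{\Xa}$. The coevaluation is given by $\A_\Delta$, and the evaluation is $\ev(M',M)=\mathrm{R}\Gamma(X,M'\ctensor_{\A_X}M)$. The resulting equivalence $\Q_{Y\times\Xa}\simeq\Funl_\V(\Q_X,\Q_Y)$ sends $\K$ to
\begin{equation}\label{eq:FM}
\Phi_\K(M)=p_{Y*}\bigl(\K\ctensor_{p_X^{-1}\A_X}p_X^{-1}M\bigr).
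\end{equation}
\end{theorem}

For $M\in\Q_X$ let $u_M\colon\V\to\Q_X$ be the functor $V\mapsto V\ctensor M$, and let $h_M=\RHom(M,-)$ be its right adjoint. If $M$ is coherent, then $h_M\simeq\ev(M^\vee,-)$. As for any dualizable object, we have $\Phi_{N\boxtimes M'}\simeq u_N\circ\ev(M',-)$ and
\begin{equation}\label{eq:zigzag}
u_\K\simeq(\Phi_\K\otimes\id)\circ u_{\A_\Delta},\qquad\Phi_\K\simeq(\id\otimes\ev)\circ(u_\K\otimes\id).
\end{equation}
For proper $Y$, the criterion in the next lemma is \cite[Theorem 4.22]{GP}.

\begin{lemma}\label{lem:proper}
Let $X$ be proper. Then $\ev$ has a right adjoint in $\PrV$. A kernel $\K\in\Q_{Y\times\Xa}$ is coherent if and only if $\Phi_\K$ preserves compact objects, and in that case $\Phi_\K(\sC_X)\subset\sC_Y$.
\end{lemma}

\begin{proof}
For compact $M'$ and $M$, the complex $\ev(M',M)\simeq\RHom(M'^\vee,M)$ is perfect and torsion, hence compact. This proves the first claim. Next, $\K$ is coherent if and only if $u_\K(R/\hbar)$ is compact, that is, if and only if $u_\K$ has a right adjoint in $\PrV$. Both $u_{\A_\Delta}$ and $\ev$ have such adjoints. By \eqref{eq:zigzag}, $u_\K$ has one if and only if $\Phi_\K$ does. The last claim follows from $\Phi_\K(M)/\hbar\simeq\Phi_\K(M/\hbar)$.
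\end{proof}

\subsection{Coherent \texorpdfstring{$\A_X^\loc$}{localized }-modules}

A \emph{lattice} in a coherent $\A_X^\loc$-module is a coherent $\A_X$-submodule that generates it. The existence of lattices on algebraic varieties is left open in \cite[Remark 2.7.3]{KS}. It follows from a gluing argument familiar from formal geometry; compare \cite[\S3.4]{Be}.

\begin{lemma}\label{lem:lattice}
Every coherent $\A_X^\loc$-module has a lattice.
\end{lemma}

\begin{proof}
Locally, clear the denominators in a finite presentation and divide the resulting $\A_X$-module by its $\hbar$-torsion. This gives a lattice, because $\A_X$ is Noetherian. It remains to produce a lattice on $U\cup W$ from lattices $L$ on $U$ and $L'$ on $W$.

Since $U\cap W$ is quasi-compact, we may rescale $L'$ so that $\hbar^nL'\subset L\subset L'$ there, for some $n$. On $U\cap W$ put $L_i=L+\hbar^iL'$. Then $L_0=L'$, $L_n=L$ and $\hbar L_i\subset L_{i+1}\subset L_i$. Suppose that $L_i$ extends to a lattice $\tilde L_i$ on $W$. The coherent $\sO_{U\cap W}$-module $L_{i+1}/\hbar L_i$ extends to a coherent $\sO_W$-submodule of $\tilde L_i/\hbar\tilde L_i$. Its inverse image in $\tilde L_i$ is a lattice on $W$ that extends $L_{i+1}$. By induction $L_n$ extends to $W$, and this extension glues with $L$.
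\end{proof}

\begin{proposition}\label{prop:cohloc}
The functor $\kk\otimes_R(-)$ induces an equivalence $\sC_X^\loc\simeq\Dbc(\A_X^\loc)$. Every object of this category is of the form $M^\loc$ with $M\in\sC_X$.
\end{proposition}

\begin{proof}
The functor is fully faithful because coherent objects are locally perfect and cohomology on $X$ commutes with filtered colimits. The objects $\kk\otimes_RM$ with $M\in\sC_X$ then form a stable subcategory of $\Dbc(\A_X^\loc)$. It contains every coherent module by Lemma \ref{lem:lattice}.
\end{proof}

We may therefore regard $\Dbc(\A_X^\loc)=\sC_X^\loc$ as a full subcategory of $\Q_X^\loc$. Its objects are again called coherent.

\subsection{A coherence criterion}

A Banach space whose identity is of trace class is finite dimensional. The next proposition is a global version of this fact. In the absence of enough coherent modules, we approximate by a torsion object and then perturb it.

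\begin{proposition}\label{prop:fredholm}
Let $N\in\Q_X$ and $N'\in\Q_{\Xa}$. Let $t\colon R\to\ev(N',N)$ and $\varepsilon\colon N\boxtimes N'\to\A_\Delta$ be morphisms in $\V^\loc$ and $\Q^\loc_{X\times\Xa}$ respectively. Assume that the composite
\[
e\colon N\xrightarrow{\ u_N(t)\ }\Phi_{N\boxtimes N'}(N)\xrightarrow{\ \Phi_\varepsilon\ }N
\]
in $\Q_X^\loc$ satisfies $e^2=e$. Then $e$ factors through a coherent object.
\end{proposition}

\begin{proof}
Multiply $t$ and $\varepsilon$ by powers of $\hbar$ so that they are defined before inverting $\hbar$. For $C\in\Q_X$ and $s\colon R\to\ev(N',C)$, let $\theta_C(s)\colon N\to C$ be the composite $\Phi_\varepsilon\circ u_N(s)$. It is $R$-linear in $s$ and natural in $C$. For some $m\geq0$ we have $\theta_N(t)=\hbar^me$ in $\Q_X^\loc$.

Write $N$ as a filtered colimit of compact objects $P_i$. The object $(R/\hbar^{m+1})[-1]$ is compact in $\V$, and $\ev(N',-)$ preserves colimits. So the composite
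\[
(R/\hbar^{m+1})[-1]\longrightarrow R\xrightarrow{\ t\ }\ev(N',N)
\]
factors through some $\ev(N',P_i)$. Let $g\colon N\to C$ be the cofibre of $P_i\to N$. Then $\ev(N',g)\circ t$ vanishes on $(R/\hbar^{m+1})[-1]$, so it equals $\hbar^{m+1}s$ for some $s$. Put $g'=\theta_C(s)$. By naturality $g\circ\theta_N(t)=\hbar^{m+1}g'$, so $ge=\hbar g'$ in $\Q_X^\loc$. Hence
\[
(g-\hbar g')e=ge-ge^2=0 .
\]
Thus $e$ factors through $P^\loc$, where $P$ is the fibre of $g-\hbar g'$ in $\Q_X$. Since $\gr(g-\hbar g')=\gr(g)$, we have $\gr P\simeq\gr P_i$. By Theorem \ref{thm:recall}(2), $P$ is coherent.
\end{proof}

\section{Fourier--Mukai transforms with \texorpdfstring{$\hbar$}{h} inverted}\label{sec:FM}

\subsection{Symmetric monoidality without colimits}

\begin{proposition}\label{prop:tame}
The category $\Q_X$ is tame.
\end{proposition}

\begin{proof}
Suppose first that $X$ is affine and that $\A_X$ is a sheaf of algebras. The complex $A=\mathrm{R}\Gamma(X,\A_X)$ is complete with reduction $\sO(X)$. It is therefore an ordinary algebra, $\hbar$-adically complete and torsion-free. The functor $h_{\A_X}=\mathrm{R}\Gamma(X,-)$ preserves colimits and is conservative, as one checks after applying $\gr$. By \cite[Proposition 4.8.5.8]{HA} it identifies $\Q_X$ with the category of $A$-modules in $\V$, and $u_{\A_X}$ becomes the free module functor.

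The algebra $A^e=A\ctensor A^\op$ is complete and torsion-free, and its reduction is the regular ring $\sO(X\times X)$. Consider complete torsion-free $A^e$-modules with finitely generated reduction. By lifting generators, such a module is a quotient of a free module of finite rank, and the kernel is a module of the same kind. Starting from $A$, we reach after finitely many steps a kernel with projective reduction. This kernel is projective, because idempotent matrices lift to $A^e$. So the bimodule $A$ lies in the thick subcategory generated by $A^e$. Letting bimodules act on $\Q_X$, we find that $\id$ lies in the thick subcategory generated by $u_{\A_X}h_{\A_X}$. Lemma \ref{lem:tame}, applied to $u_{\A_X}\colon\V\to\Q_X$, shows that $\Q_X$ is tame.

In general, cover $X$ by affine open subsets $j_a\colon U_a\to X$, $1\leq a\leq n$, on which $\A_X$ comes from a sheaf of algebras. By Theorem \ref{thm:recall}(1), $j_{a*}$ sends $\Q_{U_a}$ to $\Q_X$ and preserves colimits. So $j_a^{-1}\dashv j_{a*}$ is an adjunction in $\PrV$. Let $F_a$ be the fibre of $\id\to j_{a*}j_a^{-1}$. The complex $F_aM$ vanishes on $U_a$, and on every open set where $M$ vanishes. Hence $F_n\cdots F_1\simeq0$. It follows that $\id$ is an iterated extension of the functors $j_{a*}j_a^{-1}F_{a-1}\cdots F_1$. Now apply Lemma \ref{lem:tame} to the $j_{a*}$.
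\end{proof}

Together with Theorem \ref{thm:GP}, this gives a K\"unneth formula in $\St$.

\begin{corollary}\label{cor:kunneth}
The external product is an equivalence $\Q_X\otimes_\V\Q_Y\simeq\Q_{X\times Y}$. In particular, the objects $M\boxtimes N$ with $M\in\Q_X$ and $N\in\Q_Y$ generate $\Q_{X\times Y}$ as a thick subcategory.
\end{corollary}

\subsection{Integral representations}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be smooth varieties with DQ-algebroids. For every commutative $\V$-algebra $\W$ in $\St$, formula \eqref{eq:FM} induces an equivalence
\[
\W\otimes_\V\Q_{Y\times\Xa}\xrightarrow{\ \sim\ }\Fun_\W(\W\otimes_\V\Q_X,\W\otimes_\V\Q_Y).
\]
In particular, every exact $\V$-linear functor $\Q_X\to\Q_Y$ is an integral transform, and
\[
\Phi\colon\Q^\loc_{Y\times\Xa}\xrightarrow{\ \sim\ }\Fun_{\V^\loc}(\Q_X^\loc,\Q_Y^\loc).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:GP}, the categories $\Q_X$ span a full subcategory of $\PrV$ that contains the unit and is closed under tensor products and duals. By Proposition \ref{prop:tame}, the forgetful functor to $\Mod_\V(\St)$ is symmetric monoidal on this subcategory. The functor $\W\otimes_\V(-)$ is symmetric monoidal as well. So $\W\otimes_\V\Q_X$ is dualizable in $\Mod_\W(\St)$, with dual $\W\otimes_\V\Q_{\Xa}$ and evaluation induced by $\ev$. Therefore
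\[
\Fun_\W(\W\otimes_\V\Q_X,\W\otimes_\V\Q_Y)\simeq\W\otimes_\V(\Q_Y\otimes_\V\Q_{\Xa})\simeq\W\otimes_\V\Q_{Y\times\Xa}.
\]
Under this equivalence kernels act through the base change of $\id\otimes\ev$, which is \eqref{eq:FM}. The two special cases are $\W=\V$ and $\W=\V^\loc$.
\end{proof}

\begin{theorem}\label{thm:adjoint}
\begin{enumerate}
\item An object $M\in\Q_X^\loc$ is coherent if and only if $u_M\colon\V^\loc\to\Q_X^\loc$ has a linear right adjoint.
\item Let $\K\in\Q^\loc_{Y\times\Xa}$. If $\Phi_\K$ has a linear right adjoint, then $\K$ is coherent. The converse holds if $X$ is proper.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $M=N^\loc$ with $N$ coherent, invert $\hbar$ in the adjunction $u_N\dashv h_N$. Conversely, suppose that $u_M$ has a linear right adjoint. By Theorem \ref{thm:main} it is $\ev(M',-)$ for some $M'\in\Q^\loc_{\Xa}$, and the unit and counit are given by morphisms $t_0\colon R\to\ev(M',M)$ and $\varepsilon_0\colon M\boxtimes M'\to\A_\Delta$. Choose retractions
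\[
M\xrightarrow{i}N^\loc\xrightarrow{p}M,\qquad M'\xrightarrow{i'}N'^{\,\loc}\xrightarrow{p'}M' .
\]
Put $t=\ev(i',i)\circ t_0$ and $\varepsilon=\varepsilon_0\circ(p\boxtimes p')$. By the triangle identity, the endomorphism $e$ of Proposition \ref{prop:fredholm} is $ip$. So $\id_M=pei$ factors through a coherent object, and $M$ is coherent.

(2) The formulas \eqref{eq:zigzag} hold over $\V^\loc$, since they only use the duality data. Functors with linear right adjoints are closed under composition and tensor products. The functor $u_{\A_\Delta}$ is always among them, and so is $\ev$ if $X$ is proper, by Lemma \ref{lem:proper}. Now apply (1) to $\K$.
\end{proof}

\begin{corollary}
For arbitrary smooth $X$ and $Y$, every $\V^\loc$-linear equivalence $\Q_X^\loc\simeq\Q_Y^\loc$ has a unique kernel. This kernel is coherent, and the equivalence restricts to $\Dbc(\A_X^\loc)\simeq\Dbc(\A_Y^\loc)$.
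\end{corollary}

\begin{proof}
The inverse is a linear right adjoint, and the condition in Theorem \ref{thm:adjoint}(1) is invariant under linear equivalences.
\end{proof}

\section{Fourier--Mukai transforms for coherent modules}\label{sec:coh}

In this section $X$ is proper and $Y$ is arbitrary. By Lemma \ref{lem:proper}, coherent kernels act on coherent objects. After inverting $\hbar$, and after passing to ind-objects, we get functors
\begin{align}
\Phi&\colon\sC^\loc_{Y\times\Xa}\longrightarrow\Fun_\kk(\sC_X^\loc,\sC_Y^\loc),\label{eq:small}\\
\widehat\Phi&\colon\Ind\sC^\loc_{Y\times\Xa}\longrightarrow\Funl_\kk(\Ind\sC_X^\loc,\Ind\sC_Y^\loc).\label{eq:ind}
\end{align}
For coherent objects the completion in \eqref{eq:FM} is unnecessary, and $p_{Y*}$ commutes with $\kk\otimes_R(-)$. So \eqref{eq:small} is the usual integral transform of $\A^\loc$-modules.

\subsection{Duality and external products}

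\begin{lemma}\label{lem:serre}
For every $M\in\sC_X$ there is an object $SM\in\sC_X$ with equivalences
\begin{align}
\RHom(E,SM)&\simeq\RHom_R(\RHom(M,E),R),\label{eq:serre}\\
\RHom(N\boxtimes M^\vee,\K)&\simeq\RHom(N,\Phi_\K(M)),\label{eq:frombox}\\
\RHom(\K,N\boxtimes M^\vee)&\simeq\RHom(\Phi_\K(SM),N),\label{eq:tobox}
\end{align}
natural in $E\in\sC_X$, $N\in\sC_Y$ and $\K\in\sC_{Y\times\Xa}$. The same formulas hold over $\kk$.
\end{lemma}

\begin{proof}
The functor $h_M=\Phi_{M^\vee}$ preserves compact objects by Lemma \ref{lem:proper}. It thus has a right adjoint in $\PrV$, which is $u_{SM}$ for some $SM\in\Q_X$. This gives \eqref{eq:serre}. Take for $E$ a compact generator and apply $\gr$. We find that $\RHom(\gr E,\gr SM)$ has finite total dimension. As $X$ is smooth and proper and $\gr E$ is a compact generator, $\gr SM$ is perfect (see \cite{BV}). So $SM$ is coherent.

The adjunctions $u_M\dashv h_M\dashv u_{SM}$ induce adjunctions $(-\circ u_{SM})\dashv(-\circ h_M)\dashv(-\circ u_M)$ between categories of linear functors. Since $\Phi_{N\boxtimes M^\vee}=u_N\circ h_M$, they give \eqref{eq:frombox} and \eqref{eq:tobox} by Theorem \ref{thm:GP}. Finally, tensor the three formulas with $\kk$. In the first one this commutes with the dual, because $\RHom(M,E)$ is perfect.
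\end{proof}

Let $\B_Y\subset\sC_{Y\times\Xa}$ be the thick subcategory generated by the $N\boxtimes M^\vee$ with $N\in\sC_Y$ and $M\in\sC_X$. Unlike in Corollary \ref{cor:kunneth}, both factors are now required to be coherent.

\begin{proposition}\label{prop:ind}
The functor $\widehat\Phi$ restricts to an equivalence on $\Ind\B_Y^\loc$, and it vanishes on the right orthogonal of $\B_Y^\loc$.
\end{proposition}

\begin{proof}
For coherent objects, the natural map
\[
\RHom(N,N_1)\otimes_R\RHom(M^\vee,M_1^\vee)\longrightarrow\RHom(N\boxtimes M^\vee,N_1\boxtimes M_1^\vee)
\]
is an equivalence. Indeed, both sides are complete since the second factor is perfect, and $\gr$ turns the map into the classical K\"unneth isomorphism. So $\B_Y^\loc\simeq\sC_Y^\loc\otimes_\kk(\sC_X^\loc)^\op$. On this category $\Phi$ sends $(N,M)$ to $N\otimes_\kk\RHom(M,-)$. Its extension to ind-objects is the equivalence between bimodules and colimit preserving functors \cite[\S7]{To}. For the second claim, note that \eqref{eq:frombox} extends to ind-objects $\K$, since both sides commute with filtered colimits.
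\end{proof}

\begin{lemma}\label{lem:integral}
If $\A_\Delta^\loc\in\B_X^\loc$, then $\A_\Delta\in\B_X$.
\end{lemma}

\begin{proof}
The object $\A_\Delta^\loc$ is a retract of some $E^\loc$ with $E\in\B_X$. So the endomorphism $\hbar^n$ of $\A_\Delta$ factors through $E$ for some $n$. Its cofibre $\A_\Delta/\hbar^n$ is compact, and $\B_X$ contains all compact objects by Theorem \ref{thm:GP}. In the Verdier quotient by $\B_X$, this endomorphism is thus both zero and invertible. Hence $\A_\Delta$ vanishes in the quotient.
\end{proof}

\subsection{Strong generators}

Let $\langle G\rangle_d$ denote the retracts of $d$-step extensions of finite sums of shifts of an object $G$. Recall that $G$ is a \emph{strong generator} if $\langle G\rangle_d$ is the whole category for some $d$.

\begin{proposition}\label{prop:strong}
If $\sC_X$ has a strong generator, then $\A_\Delta\in\B_X$.
\end{proposition}

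\begin{proof}
Suppose that $\sC_X=\langle G\rangle_d$. We identify $\Q_{X\times\Xa}$ with $\Funl_\V(\Q_X,\Q_X)$, so that $\A_\Delta=\id$. Let $\gamma\colon\id\to T$ be the cofibre of the counit $u_Gh_G\to\id$, and let $\gamma^m\colon\id\to T^m$ be its $m$-fold horizontal composite. The fibre of $\gamma^m$ is an iterated extension of the functors $u_Gh_GT^i$ with $i<m$. By Lemma \ref{lem:proper}, $T^i$ and $h_GT^i$ have coherent kernels, so this fibre lies in $\B_X$. It suffices to show that $\gamma^m=0$ for some $m$, for then $\A_\Delta$ is a retract of the fibre.

Each $\gamma_M\colon M\to TM$ induces zero on $\Ext^*(G,-)$. By the ghost lemma \cite[Lemma 4.11]{Ro}, a composite of $d$ such maps with source in $\langle G\rangle_d$ vanishes. Hence
\begin{equation}\label{eq:ghost}
\gamma^d_M=0\qquad\text{for all }M\in\sC_X .
\end{equation}
Call a morphism \emph{phantom} if its composite with every map from a compact object is zero. A colimit preserving functor between compactly generated categories preserves phantom morphisms, as one sees by writing the source of the morphism as a filtered colimit of compact objects. Let $\N$ be the class of those $F\in\Q_{X\times\Xa}$ for which $\gamma^mF\colon F\to T^mF$ is phantom for some $m$.

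The class $\N$ contains $P\boxtimes P'$ for all $P\in\Q_X$ and $P'\in\Q_{\Xa}$. Indeed, write $P$ as a filtered colimit of compact objects $P_i$. A map from a compact object to $P\boxtimes P'$ factors through some $P_i\boxtimes P'$. On this object $\gamma^d$ acts as $\gamma^d_{P_i}\boxtimes P'$, which is zero by \eqref{eq:ghost}.

The class $\N$ is also thick. It is clearly closed under shifts and retracts. Let $F_1\to F\to F_2$ be a cofibre sequence with $\gamma^aF_1$ and $\gamma^bF_2$ phantom, and let $E\to F$ be a map from a compact object. The composite $E\to F\to T^bF$ vanishes in $T^bF_2$, so it lifts to $T^bF_1$. This lift is killed by the phantom morphism $T^b(\gamma^aF_1)$. Since $\gamma^{a+b}F=T^b(\gamma^aF)\circ\gamma^bF$, the morphism $\gamma^{a+b}F$ is phantom.

By Corollary \ref{cor:kunneth}, $\N$ contains $\A_\Delta$. So some $\gamma^m\colon\A_\Delta\to T^m$ is phantom. It vanishes on $(\A_\Delta/\hbar^n)[-1]$ for every $n$, and is therefore divisible by every power of $\hbar$. But $\Hom(\A_\Delta,T^m)$ is a finitely generated $R$-module, so $\gamma^m=0$.
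\end{proof}

\subsection{Integral representations}

Recall that a linear category is \emph{smooth} if its diagonal bimodule is compact.

\begin{theorem}\label{thm:coherent}
Let $X$ be a smooth proper variety with a DQ-algebroid $\A_X$. The following conditions are equivalent.
\begin{enumerate}
\item For every smooth variety $Y$ with a DQ-algebroid, $\Phi$ is an equivalence
\[
\Dbc(\A^\loc_{Y\times\Xa})\xrightarrow{\ \sim\ }\Fun_\kk\bigl(\Dbc(\A_X^\loc),\Dbc(\A_Y^\loc)\bigr).
\]
\item For every such $Y$, the ind-coherent transform \eqref{eq:ind} is an equivalence.
\item Two objects of $\sC^\loc_{X\times\Xa}$ with equivalent images in $\Fun_\kk(\sC_X^\loc,\sC_X^\loc)$ are equivalent.
\item The category $\Dbc(\A_X^\loc)$ is nonzero and smooth over $\kk$.
\item The diagonal $\A_\Delta$ belongs to $\B_X$.
\item There is an $R$-linear equivalence $\Dbc(\A_X)\simeq\Perf(B)$, where $B$ is a smooth and proper dg algebra over $R$.
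\item The triangulated category underlying $\Dbc(\A_X)$ has a strong generator.
\end{enumerate}
\end{theorem}

\begin{proof}
$(5)\Rightarrow(6)$. Taking a finite direct sum, we find $G\in\sC_X$ such that $\id$ lies in the thick subcategory generated by $u_Gh_G$. Since $h_G(M)$ is perfect for coherent $M$, the object $G$ generates $\sC_X$. So $\sC_X\simeq\Perf(B)$, where $B=\RHom(G,G)$ is perfect over $R$. The functor $u_Gh_G$ corresponds to the free bimodule, so $B$ is smooth.

$(6)\Rightarrow(7)$. Suppose that the diagonal bimodule lies in $\langle B\otimes_RB^\op\rangle_d$. Then every perfect $B$-module $M$ lies in $\langle M\otimes_RB\rangle_d$. As a complex of $R$-modules, $M$ is perfect and hence lies in $\langle R\rangle_2$. So $M\in\langle B\rangle_{2d}$.

$(7)\Rightarrow(5)$. This is Proposition \ref{prop:strong}.

$(5)\Rightarrow(1),(2),(4)$. Let $\K\in\sC_{Y\times\Xa}$. Composition with $\K$ sends $\A_\Delta$ to $\K$ and $N\boxtimes M^\vee$ to $\Phi_\K(N)\boxtimes M^\vee$. Hence $\B_Y=\sC_{Y\times\Xa}$, and (2) follows from Proposition \ref{prop:ind}. In particular \eqref{eq:small} is fully faithful, so its image is thick. Any functor $F=F\circ\id$ lies in the thick subcategory generated by the functors $F\circ\Phi_{N\boxtimes M^\vee}\simeq\Phi_{F(N)\boxtimes M^\vee}$. This proves (1). The category $\sC_X^\loc$ is smooth by (6), and it is nonzero because $0\neq\A_\Delta^\loc\in\B_X^\loc$.

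Each of (1) and (2) implies (3). It remains to deduce (5) from (3) and from (4). Write $\Delta=\A_\Delta^\loc$. In $\Ind\sC^\loc_{X\times\Xa}$ there is a cofibre sequence
\[
\Delta'\longrightarrow\Delta\xrightarrow{\ q\ }Q
\]
with $\Delta'\in\Ind\B_X^\loc$ and $Q$ right orthogonal to $\B_X^\loc$. By Proposition \ref{prop:ind} we have $\widehat\Phi_Q\simeq0$, and so $\widehat\Phi_{\Delta'}\simeq\id$. It suffices to prove that $q=0$. For then $\Delta$ is a compact retract of $\Delta'$, so it lies in $\B_X^\loc$, and Lemma \ref{lem:integral} gives (5).

$(3)\Rightarrow(5)$. Apply \eqref{eq:serre} on the proper variety $X\times\Xa$. It gives a coherent kernel $S\Delta$ with
\[
\RHom(E,S\Delta)\simeq\RHom_\kk(\RHom(\Delta,E),\kk).
\]
Both sides take filtered colimits in $E$ to limits, so this holds for all ind-objects $E$. Suppose that $q\neq0$, and choose a linear form on $\Hom(\Delta,Q)$ that does not vanish at $q$. It corresponds to a morphism $l\colon Q\to S\Delta$ such that $f=lq\colon\Delta\to S\Delta$ is nonzero. Since $f$ factors through $Q$, we have $\Phi_f=0$. So the cofibre $C$ of $f$ and the object $S\Delta\oplus\Delta[1]$ have equivalent transforms. On the other hand, $f$ induces a nonzero map on $\Ext^*(\Delta,-)$, and therefore
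\[
\dim_\kk\Ext^*(\Delta,C)<\dim_\kk\Ext^*(\Delta,S\Delta\oplus\Delta[1])<\infty .
\]
This contradicts (3).

$(4)\Rightarrow(5)$. Smoothness says that $\id$ is compact in the target of $\widehat\Phi$. By Proposition \ref{prop:ind}, $\Delta'$ then lies in $\B_X^\loc$, and so $Q$ is coherent. As $\Phi_Q\simeq0$, formula \eqref{eq:tobox} shows that $Q$ is also left orthogonal to $\B_X^\loc$. The map $Q\to\Delta'[1]$ is thus zero, and $\Delta\simeq\Delta'\oplus Q$. Now $\End(\A_\Delta)$ is a finitely generated torsion-free $R$-module whose reduction embeds in $\End(\sO_\Delta)=\CC$. So $\End(\Delta)=\kk$, and $\Delta$ is indecomposable. Since $\sC_X^\loc\neq0$, we have $\Delta'\neq0$. Hence $Q\simeq0$.
\end{proof}

\begin{definition}
By analogy with \cite{TV}, we call $\A_X$ \emph{algebraizable} if it satisfies the conditions of Theorem \ref{thm:coherent}.
\end{definition}

\section{DQ-algebroids on projective varieties}\label{sec:proj}

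\subsection{Lifting line bundles}

A \emph{lift} of a line bundle is a locally free $\A_X$-module of rank one that reduces to it modulo $\hbar$.

\begin{proposition}\label{prop:ample}
Let $X$ be projective with an ample line bundle $L$. If $L^n$ has a lift for every $n\in\ZZ$, then $\A_X$ is algebraizable. The hypothesis holds if $H^2(X,\sO_X)=0$.
\end{proposition}

\begin{proof}
Let $\tilde L_n$ be a lift of $L^n$. Then $P_n=\tilde L_{-n}\boxtimes\tilde L_n^\vee$ belongs to $\B_X$ and lifts $H^{-n}$, where $H=L\boxtimes L$. Let $\K$ be a coherent $\A_{X\times\Xa}$-module without $\hbar$-torsion. For large $n$, the sheaf $H^n\otimes\gr\K$ is globally generated and has no higher cohomology. Its cohomology is the reduction of the perfect complex $\RHom(P_n,\K)$. This complex is thus a free module in degree zero, and every map $H^{-n}\to\gr\K$ lifts. By Nakayama's lemma there is an epimorphism $P_n^{\oplus r}\to\K$. Its kernel is again coherent without $\hbar$-torsion.

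Iterating, we get an exact sequence
\[
0\to\K_m\to E_{m-1}\to\cdots\to E_0\to\A_\Delta\to0
\]
with $E_i\in\B_X$ and $\K_m$ without $\hbar$-torsion. Take $m>2\dim X$. The reduction of the finitely generated module $\Ext^m(\A_\Delta,\K_m)$ embeds in $\Ext^m(\sO_\Delta,\gr\K_m)=0$, so this module vanishes. Hence $\A_\Delta$ is a direct summand of the complex $E_\bullet$, and it lies in $\B_X$.

For the last claim, consider a locally free $\A_X/\hbar^i\A_X$-module of rank one. Its locally free extensions to $\A_X/\hbar^{i+1}\A_X$ exist locally and are locally isomorphic, with automorphism sheaf $\sO_X$. They form an $\sO_X$-gerbe, which has a global object if $H^2(X,\sO_X)=0$. In that case every line bundle extends to all orders. The limit is locally free, because on an affine open set a generator lifts from each order to the next.
\end{proof}

\subsection{Twisting by a gerbe}

Let $\kappa\in H^1(X,T_X)$, and let $\beta\in H^2(X,\sO_X)$ be represented by a \v Cech cocycle $(\beta_{ijk})$. We say that $\A_X$ has \emph{type} $(\kappa,\beta)$ if $\A_X/\hbar^2\A_X$ is the structure sheaf of the first order deformation $X_\kappa$, twisted by the cocycle $1+\hbar\beta_{ijk}$. For example, twisting the commutative algebra $\sO_X[[\hbar]]$ by $\exp(\hbar\beta_{ijk})$ gives a DQ-algebroid $\A_\beta$ of type $(0,\beta)$.

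\begin{lemma}\label{lem:det}
Let $\A_X$ have type $(\kappa,\beta)$, and let $M$ be a coherent $\A_X$-module without $\hbar$-torsion. If $\gr M$ has rank $r$, then $r\beta=\pm\,\kappa\cdot c_1(\gr M)$ in $H^2(X,\sO_X)$.
\end{lemma}

\begin{proof}
The module $M/\hbar^2$ is a twisted coherent sheaf on $X_\kappa$. It is flat over $R/\hbar^2$, hence locally perfect, so we may take its determinant \cite{KM}. Multiplication by a unit $a$ acts on the determinant as $a^r$. The determinant is therefore a line bundle twisted by $1+r\hbar\beta_{ijk}$, and it restricts to $\det\gr M$ on $X$. In other words, the transition functions of $\det\gr M$ have lifts to $X_\kappa$ with coboundary $1+r\hbar\beta_{ijk}$. So $r\beta$ is the obstruction to extending $\det\gr M$ to $X_\kappa$. Up to sign, this obstruction is $\kappa\cdot c_1(\gr M)$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $X$ be proper and $\K\in\sC^\loc_{Y\times\Xa}$. There is a finite interval outside which $\Phi_\K(M)$ has no cohomology, for every coherent $\A_X^\loc$-module $M$.
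\end{lemma}

\begin{proof}
Write $\K=\K_0^\loc$ with $\K_0$ coherent, and let $M_0$ be a lattice in $M$. Then $\gr M_0$ is a sheaf. So $\gr\Phi_{\K_0}(M_0)\simeq\Phi_{\gr\K_0}(\gr M_0)$ is concentrated in an interval that depends only on $\K_0$. Outside this interval, $\hbar$ is surjective on the coherent cohomology sheaves of $\Phi_{\K_0}(M_0)$. They vanish by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm:H2}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item If $H^2(X,\sO_X)=0$, then \eqref{eq:small} is an equivalence for every DQ-algebroid on $X$ and every $(Y,\A_Y)$.
\item If $0\neq\beta\in H^2(X,\sO_X)$ and $\A_X=\A_\beta$, then some exact $\kk$-linear functor $\sC_X^\loc\to\Perf(\kk)$ has no coherent kernel. Moreover, two inequivalent objects of $\sC^\loc_{X\times\Xa}$ have equivalent transforms.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:ample}. In case (2), Lemmas \ref{lem:lattice} and \ref{lem:det} show that every object of $\sC_X^\loc$ is supported on a closed subset different from $X$.

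Choose an \'etale map from a dense open subset of $X$ to an affine space. A nonzero polynomial vanishes at only finitely many of the points $(n,2^n,2^{2^n},\dots)$, because one of its monomials dominates the others as $n\to\infty$. So all but finitely many of these points lift to points $x_n\in X$, and a closed subset different from $X$ contains only finitely many $x_n$. Let $\delta_n\in\sC_X^\loc$ be the skyscraper module $\kk$ at $x_n$. Then
\[
F(M)=\bigoplus_n\RHom(\delta_n,M)[n]
\]
is an exact $\kk$-linear functor with values in $\Perf(\kk)$. The complex $F(\delta_n)$ has nonzero cohomology in degree $-n$, so $F$ has no coherent kernel by Lemma \ref{lem:bounded}. Thus condition (1) of Theorem \ref{thm:coherent} fails, and so does condition (3).
\end{proof}

\subsection{Abelian varieties and K3 surfaces}

The same failure occurs for sheaves of algebras with a nonzero Poisson bracket. Let $X$ be an abelian variety, let $\partial_1,\dots,\partial_g$ be a basis of invariant vector fields, and let $(\pi^{ab})$ be an antisymmetric complex matrix. We sum over repeated indices and write $\mu$ for multiplication. The Moyal product is
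\[
f_1\star f_2=\mu\circ\exp(\hbar\pi^{ab}\partial_a\otimes\partial_b)(f_1\otimes f_2).
\]

\begin{proposition}\label{prop:moyal}
If $\pi\neq0$, both conclusions of Theorem \ref{thm:H2}(2) hold for $\A_X=(\sO_X[[\hbar]],\star)$.
\end{proposition}

\begin{proof}
We give an algebraic form of the duality of \cite{BBP}. Let $\sP$ be the Poincar\'e bundle on $X\times\hat X$, and let $(U_i)$ be an affine cover of the dual variety $\hat X$. The universal vector extension of $\hat X$ parametrizes line bundles on $X$ with a flat connection \cite{MM}. A section over $U_i$ gives commuting covariant derivatives $\nabla^i_a$ along the $\partial_a$ on $\sP|_{X\times U_i}$. The differences $t_a^{ij}=\nabla_a^j-\nabla_a^i$ are functions on $U_i\cap U_j$. By universality, the classes of the cocycles $t_a$ form a basis of $H^1(\hat X,\sO_{\hat X})$.

Over $X\times U_i$, the formula $f\star_im=\mu\circ\exp(\hbar\pi^{ab}\partial_a\otimes\nabla^i_b)(f\otimes m)$ makes $\sP[[\hbar]]$ a locally free module of rank one over $(\sO_{X\times U_i}[[\hbar]],\star)$. Put
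\[
\tau_{ij}=\exp(\hbar\pi^{ab}t^{ij}_b\partial_a),\qquad\phi_{ij}=\exp(\hbar\pi^{ab}t^{ij}_b\nabla^i_a).
\]
All the operators involved commute, so
\[
\phi_{ij}(f\star_im)=\tau_{ij}(f)\star_i\phi_{ij}(m)=f\star_j\phi_{ij}(m),\qquad
\phi_{jk}\phi_{ij}=\exp(\hbar\pi^{ab}t_a^{ij}t_b^{jk})\,\phi_{ik}.
\]
These modules therefore glue to a coherent kernel from $(\hat X,\A_\beta)$ to $(X,\A_X)$, where $\beta=\pm\pi^{ab}t_a\cup t_b$. The class $\beta$ is nonzero in $H^2(\hat X,\sO_{\hat X})=\bigwedge^2H^1(\hat X,\sO_{\hat X})$.

On projective varieties, a coherent kernel induces an equivalence if its reduction does \cite[Theorem 3.16]{P2}. Here the reduction is $\sP$, so we get an $R$-linear equivalence $\sC_{\hat X}\simeq\sC_X$. It transports the functor $F$ of Theorem \ref{thm:H2}(2) to a functor on $\sC_X^\loc$. The latter has no coherent kernel, since coherent kernels are closed under composition. Theorem \ref{thm:coherent} gives the second conclusion.
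\end{proof}

\begin{proposition}\label{prop:K3}
Let $X$ be a projective K3 surface.
\begin{enumerate}
\item For some DQ-algebroid on $X$, the category $\sC_X^\loc$ has a $\kk$-linear autoequivalence with no coherent kernel.
\item For some DQ-algebroid on $X$, we have $\sC_X^\loc=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairing $H^1(T_X)\times H^1(\Omega_X^1)\to H^2(\sO_X)\simeq\CC$ is perfect, and $\mathrm{Pic}(X)\otimes\CC$ embeds in $H^1(\Omega^1_X)$. So we can choose $\kappa$ and $\beta$ such that $\beta$ and the products of $\kappa$ with a basis of $\mathrm{Pic}(X)$ are linearly independent over $\mathbb{Q}$. Let $\A_X$ have type $(\kappa,\beta)$. By Lemma \ref{lem:det}, the reduction of a coherent module without $\hbar$-torsion has rank zero and $c_1=0$. Such a module therefore has finite support.

Cover $X$ by three affine open sets $U_1,U_2,U_3$. To define a DQ-algebroid it suffices to give star algebras $\A_i$ on $U_i$, isomorphisms $f_{ij}\colon\A_j\to\A_i$ on $U_{ij}$ for $i<j$ that reduce to the identity, and a unit $a\in\A_1(U_{123})$, such that
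\begin{equation}\label{eq:glue}
f_{12}f_{23}=\Ad(a)f_{13}
\end{equation}
(see \cite[\S2.1]{KS}; there are no fourfold intersections).

(1) Since $H^2(T_X)=0$, the scheme $X_\kappa$ extends to a formal deformation. Take $\A_i=\sO_{U_i}[[\hbar]]$ commutative, let the $f_{ij}$ be the transition maps of this deformation, and put $a=1+\hbar\beta_{123}$. The resulting algebroid has type $(\kappa,\beta)$. So $\sC_X^\loc$ is the direct sum, over the closed points $x$, of the subcategories of objects supported at $x$. Each summand contains a nonzero skyscraper module. Choose distinct points $x_1,x_2,\dots$, shift the summand at $x_n$ by $n$, and leave the other summands fixed. This autoequivalence has no coherent kernel by Lemma \ref{lem:bounded}.

(2) Let $\{\,,\}$ be the Poisson bracket of a symplectic form on $X$. In the data above, replace the product of each $\A_i$ by $fg+\hbar^2\{f,g\}$. Modulo $\hbar^3$ this is associative, the $f_{ij}$ are still multiplicative, and $a$ is still central. So we have gluing data modulo $\hbar^3$.

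We extend them order by order. By the Hochschild--Kostant--Rosenberg theorem, the normalized polydifferential Hochschild complex of an affine open set has cohomology $\bigwedge^\bullet T_X$. Suppose the data are given modulo $\hbar^n$. The products extend modulo $\hbar^{n+1}$, since $\bigwedge^3T_X=0$. Lift the $f_{ij}$ and $a$ arbitrarily. The failure of $f_{ij}$ to be multiplicative is a Hochschild $2$-cocycle. By \eqref{eq:glue}, the classes of these cocycles form a \v Cech $1$-cocycle with values in $\bigwedge^2T_X\simeq\sO_X$. Since $H^1(\sO_X)=0$, we can make the classes vanish by adding bivector fields to the products in order $n$. We can then correct the $f_{ij}$ so that they are multiplicative. The failure of \eqref{eq:glue} is now a vector field on $U_{123}$. Since $H^2(T_X)=0$, we can remove it by adding vector fields to the $f_{ij}$ in order $n$.

In the limit we get a DQ-algebroid of type $(\kappa,\beta)$ in which $[f,g]\equiv2\hbar^2\{f,g\}$ modulo $\hbar^3$. Suppose that $M$ is a nonzero coherent module without $\hbar$-torsion, and let $x$ be a point of its finite support. Then $M_x$ is a free $R$-module of some finite rank $r>0$. For local coordinates $f,g$ at $x$ we have $[f,g]=\hbar^2v$, where the reduction of $v$ has a nonzero value $v(x)$. A commutator has trace zero, so the trace of $v$ on $M_x$ is zero. But modulo $\hbar$ this trace is $r\,v(x)\neq0$. So there is no such $M$, and $\sC_X^\loc=0$ by Lemma \ref{lem:lattice}.
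\end{proof}

\begin{remark}
In Proposition \ref{prop:K3}(2) the kernel $\A_\Delta^\loc$ is nonzero, although it has no coherent or ind-coherent module to act on. By Theorem \ref{thm:main}, $\Q_X^\loc$ still detects all kernels. The example also shows that the word ``nonzero'' cannot be dropped from Theorem \ref{thm:coherent}(4), and that existence of coherent kernels does not imply their uniqueness. We do not know whether existence implies uniqueness when $\sC_X^\loc\neq0$.
\end{remark}

\begin{thebibliography}{HMS}

\bibitem[Ab]{Ab} M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010).

\bibitem[BBP]{BBP} O.~Ben-Bassat, J.~Block and T.~Pantev, \emph{Non-commutative tori and Fourier--Mukai duality}, Compos. Math. \textbf{143} (2007).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

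\bibitem[Be]{Be} P.~Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013).

\bibitem[BV]{BV} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[Ga]{Ga} S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem[GP]{GP} D.~Gepner and F.~Petit, \emph{Integral representation theorems for DQ-modules}, arXiv:2004.10176.

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Formal deformations and their categorical general fibre}, Comment. Math. Helv. \textbf{86} (2011).

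\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012); arXiv:1003.3304.

\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976).

\bibitem[Lu]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MM]{MM} B.~Mazur and W.~Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. \textbf{370}, Springer, 1974.

\bibitem[Mo]{Mo} M.~Montagnani, \emph{Smooth categories in a 6 functor formalism and compact generation for nuclear categories in analytic geometry}, arXiv:2605.21024.

\bibitem[Or]{Or} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997).

\bibitem[PS]{PS} T.~Perutz and N.~Sheridan, \emph{Automatic split-generation for the Fukaya category}, arXiv:1510.03848.

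\bibitem[P1]{P1} F.~Petit, \emph{DG affinity of DQ-modules}, Int. Math. Res. Not. (2012); arXiv:1103.0253.

\bibitem[P2]{P2} F.~Petit, \emph{Fourier--Mukai transform in the quantized setting}, Adv. Math. \textbf{256} (2014); arXiv:1302.3547.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Alg\'ebrisation des vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann. \textbf{342} (2008).

\end{thebibliography}

\end{document}
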